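\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\tu}{\mathbf 1}
\newcommand{\shP}{\#\mathsf P}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
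\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Knot}{Knot}
\DeclareMathOperator{\Link}{Link}

\title{Seifert forms and the complexity of Reshetikhin-Turaev knot invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of exactly computing the Reshetikhin-Turaev invariant of a knot colored by any simple object of any unitary ribbon fusion category. Either the invariant is a Gauss sum of the Seifert matrix and can be computed in polynomial time, or it is $\shP$-hard. In particular, such an invariant is hard as soon as it distinguishes two knots with a common Seifert matrix. The main step is a polynomial time reduction from links to knots. It applies once the color has been replaced by a simpler object with the same knot invariant up to the Arf sign, and it makes no assumption on the size of the braid group images.
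\end{abstract}

\maketitle

\section{Introduction}

A simple object of a ribbon fusion category determines an invariant of knots and links, together with an exponential time algorithm for computing it \cite{RT,Turaev}. It is natural to ask which of these invariants can be computed quickly, and whether a fast one can ever carry new topological information. For the Jones polynomial, Jaeger, Vertigan and Welsh showed that evaluation is $\shP$-hard except at a few points, where the value is a classical invariant \cite{JVW}. The same question bears on how topological phases of matter should be classified by their computational power \cite{Rowell}.

For closed $3$-manifolds the answer is now known. Galindo proved that the invariant of a modular category is computable in polynomial time if the category is pointed and is $\shP$-hard otherwise \cite{Galindo}. This settled a conjecture of Bridges and Samperton, who also point out that the classification may change when the input is restricted to knots \cite{BS}. For links, hardness has been proved for some quantum doubles \cite{KR} and some metaplectic anyons \cite{HNW}, and Delaney and McPhail-Snyder showed that zesting preserves the complexity, whatever it may be \cite{DMS}. For knots, Kuperberg treated the Jones polynomial at the principal non-lattice roots of unity \cite{Kuperberg}, and Kuperberg and Samperton treated colorings by nonabelian simple groups \cite{KS}. Both of these proofs rely on detailed knowledge of the braid group images.

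Here we settle the problem for knots in every unitary ribbon fusion category (Theorem~\ref{thm:main}). Let $J(K;X)$ be the normalized invariant of a knot $K$ colored by a simple object $X$. We show that there are only two possibilities. In the first, there are a finite abelian group $H$ and a bicharacter $\chi$ on $H$ such that
\[
J(K;X)=|H|^{-g}\sum_{x\in H^{2g}}\ \prod_{i,j}\chi(x_i,x_j)^{V_{ij}}
\]
for every $2g\times 2g$ Seifert matrix $V$ of $K$, and this can be evaluated in polynomial time. In the second, $J(\,\cdot\,;X)$ distinguishes two knots with a common Seifert matrix and is $\shP$-hard. \emph{So an invariant of this kind is hard as soon as it sees anything beyond the Seifert form.} A finite procedure on the category decides which case holds. For example, the invariant is hard whenever $\dim(X)^2$ is not an integer.

The dividing line is not the same for knots as for links. The object of dimension $2$ in the $SU(2)$ theory at level $4$ is hard on links \cite{HNW} and trivial on knots. We therefore first replace $X$ by a \emph{core}, which has the same knot invariant up to the Arf sign. Our main technical result (Theorem~\ref{thm:links}) is that for a core, knots are as hard as links. Every link is obtained from a knot by cutting bands. We show that a band can be cut by a linear combination of string links, which do not change the number of components. We then apply this to all Deligne powers of the category, and use a finiteness property of matrix monoids over number fields, to cut many bands at once with only polynomially many terms. Once links are available, hardness follows by an adaptation of Galindo's method.

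Our results concern exact evaluation and Turing reductions. In the cases they cover, \cite{Kuperberg} and \cite{KS} give stronger kinds of hardness. We leave open the case of categories that are not Galois conjugate to unitary ones, as well as the classification for links with a fixed number $c\geq 2$ of components.

\subsection*{Layout of the paper}
In Section~\ref{sec:background} we fix conventions and state the dichotomy. Section~\ref{sec:core} constructs cores, and Section~\ref{sec:links} gives the reduction from links to knots. The easy case is treated in Section~\ref{sec:easy} and the hard case in Section~\ref{sec:hard}. Section~\ref{sec:consequences} completes the proof and gives applications. The lemma on matrix monoids is proved in Appendix~\ref{sec:monoid}.

\section{Background on ribbon categories and knot invariants}\label{sec:background}

\subsection{Preliminaries}
Unless stated otherwise, categories are unitary ribbon fusion categories over $\CC$, with the ribbon structure for which dimensions are positive. See \cite{EGNO,Turaev} for general background. We write $\tu$ for the unit, $\beta$ for the braiding, $\theta$ for the twist, $\tr$ for the quantum trace and $d_U$ for the dimension of $U$. The fusion subcategory generated by $U$ is $\langle U\rangle$. A category is \emph{pointed} if all its simple objects are invertible.

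Tangles are oriented and framed, and $\cF$ denotes the Reshetikhin-Turaev functor. Braids act by unitaries, and reflecting a tangle top to bottom takes the adjoint. A \emph{band} is a pair of adjacent antiparallel strands with the same color. For simple $X$ we write
\[
e_X=d_X^{-1}\,\mathrm{cup}\circ\mathrm{cap}\in\End(X\otimes X^*)
\]
for the orthogonal projection onto the summand $\tu$. Inserting $d_Xe_X$ into a band cuts it.

\subsubsection{Double braidings}
Set
\[
s(U,V)=\frac{\tr(\beta_{V,U}\circ\beta_{U,V})}{d_Ud_V}.
\]
This is the normalized trace of a unitary. Hence $|s(U,V)|\le 1$, and $s(U,V)=1$ if and only if the double braiding is the identity, in which case $U$ and $V$ \emph{centralize} each other. A meridian colored by $V$ acts on a simple object $a$ by the scalar $d_V\,s(a,V)$. Thus $s(a,\cdot)$ is multiplicative and $s(a,V^*)=\overline{s(a,V)}$. For simple $a$ and $X$ we get
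\begin{equation}\label{eq:s}
|s(a,X)|^2=s(a,X\otimes X^*)=s(a\otimes a^*,X).
\end{equation}

An object is \emph{transparent} if it centralizes every object. A transparent simple object is a \emph{boson} or a \emph{fermion} according as its twist is $1$ or $-1$. We call a category \emph{almost modular} if its only transparent simple objects are $\tu$ and possibly one invertible fermion. The \emph{Kirby color} of a category $\cE$ is $\Omega_\cE=\sum_{u\in\Irr\cE}d_u\,u$, and $\dim\cE=\sum_u d_u^2$.

\begin{lemma}\label{lem:cut}
Let $u$ be a simple object of an almost modular category $\cE$.
\begin{enumerate}
\item[(a)] The only transparent simple summand of $u\otimes u^*$ is $\tu$. In particular, if $u\otimes u^*$ is transparent then $u$ is invertible.
\item[(b)] A zero-framed circle colored by $\Omega_\cE$ around a band colored by $u$ acts as $(\dim\cE)\,e_u$.
\end{enumerate}
\end{lemma}

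\begin{proof}
If the fermion $f$ were a summand then $f\otimes u\cong u$, whereas $\theta_{f\otimes u}=-\theta_u$. This gives (a). The circle in (b) acts as $\dim\cE$ times the projection onto the transparent summands \cite[Lemma 2.13]{Muger03}, so (b) follows.
\end{proof}

\subsubsection{De-equivariantization}
We use the following standard facts \cite{Bruguieres,Muger00}, \cite[Section 4]{DGNO}. The transparent bosons of a category $\cD$ generate a subcategory $\operatorname{Rep}(G)$ for a finite group $G$. De-equivariantizing by it gives an almost modular unitary ribbon fusion category $\cD^\flat$ and a ribbon functor $\Phi\colon\cD\to\cD^\flat$ with these properties.
\begin{enumerate}
\item[(D1)] $\dim\Hom(\Phi U,\Phi V)=\sum_z d_z\dim\Hom(U,V\otimes z)$, where $z$ runs over the transparent bosons.
\item[(D2)] For simple $U$, all simple summands of $\Phi U$ have the same dimension.
\item[(D3)] $\Phi(\Omega_\cD)=|G|\,\Omega_{\cD^\flat}$. In particular, every simple object of $\cD^\flat$ is a summand of some $\Phi U$.
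\end{enumerate}

\subsection{Knot invariants and Seifert matrices}
For an oriented knot $K$ and a simple object $X$, let
\[
J(K;X)=\cF(K;X)/d_X,
\]
where $K$ has the zero framing. This is the scalar by which the corresponding long knot acts on $X$. It is multiplicative under connected sums of knots and under Deligne products of objects.

\begin{definition}
Let $\chi\colon H\times H\to\CC^\times$ be a bicharacter on a finite abelian group. The \emph{Gauss sum} of a $2g\times 2g$ integer matrix $V$ is
\[
\cG_{H,\chi}(V)=|H|^{-g}\sum_{x\in H^{2g}}\ \prod_{i,j}\chi(x_i,x_j)^{V_{ij}} .
\]
A knot invariant is \emph{determined by the Seifert matrix} if it takes equal values on any two knots that have a Seifert matrix in common.
\end{definition}

A product of Gauss sums is the Gauss sum of the product group. For $H=\ZZ/2\ZZ$ and $\chi(x,y)=(-1)^{xy}$, the Gauss sum of a Seifert matrix of $K$ is $(-1)^{\Arf K}$.

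\subsection{Statement of the dichotomy}
The category is always fixed. It is defined over a number field $\kk$ \cite[Section 2]{ENO}, which we enlarge when convenient, and elements of $\kk$ are written in a fixed rational basis. The size of a diagram is its number of crossings plus its number of components. Reductions are polynomial time Turing reductions.

We write $\Knot(X)$ for the problem of computing $J(K;X)$ from a knot diagram. We write $\Link(X)$ for the problem of computing $\cF(L;X)$ for a framed link with every component colored by $X$. Changing a framing multiplies these values by a power of $\theta_X$, so framings do not affect the complexity.

\begin{theorem}\label{thm:main}
Let $X$ be a simple object of a unitary ribbon fusion category. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] There are $H$ and $\chi$ such that $J(K;X)=\cG_{H,\chi}(V)$ for every knot $K$ and every Seifert matrix $V$ of $K$, and $\Knot(X)$ can be solved in polynomial time.
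\item[(b)] $J(\,\cdot\,;X)$ is not determined by the Seifert matrix, and $\Knot(X)$ is $\shP$-hard.
\end{enumerate}
Case \textup{(a)} holds if and only if a core of $X$ is Gaussian, in the sense of Section~\ref{sec:core}.
\end{theorem}

\section{The core of a simple object}\label{sec:core}

\begin{definition}
A simple object $X$ is \emph{reduced} if $|s(a,X)|<1$ for every simple summand $a\not\cong\tu$ of $X\otimes X^*$. By \eqref{eq:s}, this says that no such summand centralizes $X\otimes X^*$. Put
\[
\cB_X=\langle X\otimes X^*\rangle,\qquad \cE_X=\cB_X^\flat .
\]
A reduced object $X$ is \emph{Gaussian} if $\cE_X$ is pointed.
\end{definition}

\begin{proposition}\label{prop:core}
For every simple object $X$ there are a reduced simple object $Y$, possibly in another category, and an integer $k$ such that $d_X^2/d_Y^2\in\QQ$ and
\[
J(K;X)=(-1)^{k\Arf K}J(K;Y)\qquad\text{for all knots }K.
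\]
\end{proposition}

We call any such $Y$ a \emph{core} of $X$. The proof constructs one. Its second step is the familiar condensation of a pair of fermions.

\begin{proof}
Let $\Phi\colon\langle X\rangle\to\langle X\rangle^\flat$ be the de-equivariantization. A long knot acts on $\Phi X$ by the scalar $J(K;X)$. By naturality it acts by the same scalar on each simple summand, so every simple summand of $\Phi X$ has the same knot invariant as $X$. If $\Phi X$ is not simple, replace $X$ by such a summand and start again. By (D2), this divides the dimension by an integer that is at least $2$.

If $\Phi X$ is simple, replace $X$ by $\Phi X$. Now $\langle X\rangle$ is almost modular. If $X$ is reduced, we stop. Otherwise let $a\not\cong\tu$ be a simple summand of $X\otimes X^*$ with $|s(a,X)|=1$. By \eqref{eq:s}, $a\otimes a^*$ centralizes $X$, so it is transparent in $\langle X\rangle$. By Lemma~\ref{lem:cut}(a), $a$ is invertible, and hence $a\otimes X\cong X$. The balancing identity gives
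\[
s(a,X)=\frac{\theta_{a\otimes X}}{\theta_a\theta_X}=\theta_a^{-1}.
\]
Since $a$ centralizes $X\otimes X^*$, it centralizes itself, so $\theta_a^2=1$. If $\theta_a=1$ then $a$ is a nontrivial transparent boson, which is impossible. Thus $\theta_a=s(a,X)=-1$.

Let $\tu,\sigma,\psi$ be the simple objects of the $SU(2)$ theory at level $2$. We have $\sigma\otimes\sigma\cong\tu\oplus\psi$, $d_\sigma=\sqrt2$ and $\theta_\psi=s(\psi,\sigma)=-1$. The invariant $J(K;\sigma)$ is the Jones polynomial at $\sqrt{-1}$, which equals $(-1)^{\Arf K}$ \cite{Murakami}. Put $X'=X\boxtimes\sigma$. The invertible object $a\boxtimes\psi$ is a summand of $X'\otimes X'^*$, has twist $1$, and centralizes $X'$. It is therefore a transparent boson of $\langle X'\rangle$ that fixes $X'$. By (D1), the image of $X'$ in $\langle X'\rangle^\flat$ is not simple. Replace $X$ by one of its simple summands and start again. This multiplies the knot invariant by $(-1)^{\Arf K}$ and multiplies the dimension by $\sqrt2/n$ for an integer $n\geq2$.

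Each restart divides the dimension by at least $\sqrt2$. Dimensions are at least $1$, so the process stops.
\end{proof}

\section{Link invariants from knot invariants}\label{sec:links}

\begin{theorem}\label{thm:links}
If $X$ is reduced, then $\Link(X)$ reduces to $\Knot(X)$ in polynomial time.
\end{theorem}

By a \emph{string link} we mean a tangle made of two antiparallel arcs, with no closed components, in which each arc joins an input to the output in the same position. Inserting a string link into a band does not change how the strands of a diagram are connected. String links are closed under composition.

\subsection{Cutting one band}

\begin{proposition}\label{prop:span}
Let $Y$ be a simple object such that $s(a,Y)\ne1$ for every simple summand $a\not\cong\tu$ of $W=Y\otimes Y^*$. Then $e_Y$ lies in the linear span $\cS\subset\End(W)$ of the values of string links.
\end{proposition}

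Closed loops around the band would easily detect its trivial summand, but they are not allowed. The idea is to use many loops as probes, as in anyon interferometry \cite{BSS}, and to let the same probes simulate the surgeries that join all the loops into one arc.

Write $d=d_Y$. Choose $0<\rho<1$ with $(1+\operatorname{Re}s(a,Y))/2\le\rho$ for all $a$ as in the proposition. For $n\geq1$ consider the Hilbert space
\[
\cH=\Hom(W,W^{\otimes(n+1)}),\qquad \langle f,g\rangle=d^{-2}\tr(f^*g).
\]
Number the output strands $1,\dots,2n+2$. Let $\cA$ be the linear span of the values of pure braids on these strands. It is a $*$-algebra acting on $\cH$ by composition. Let $e_i$ be the projection onto the summand $\tu$ of strands $i$ and $i+1$.

For $0\le k\le n$, let $v_k\in\cH$ be the planar diagram whose two through strands end at positions $1$ and $2k+2$, and which has $n$ cups at the positions
\[
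(2,3),\dots,(2k,2k+1)\quad\text{and}\quad(2k+3,2k+4),\dots,(2n+1,2n+2).
\]
Each cup is normalized by $d^{-1/2}$, so $v_k$ is an isometry and a unit vector. The zig-zag identities give, for $k<n$,
\begin{equation}\label{eq:zigzag}
v_{k+1}=d\,e_{2k+2}\,v_k,\qquad v_k=d\,e_{2k+3}\,v_{k+1}.
\end{equation}
If $b$ is a pure braid, then in $v_n^*\,b\,v_0$ the cups of $v_0$ and the caps of $v_n^*$ join the strands $2,\dots,2n+2$ into a single arc. This tangle is a string link, so
\begin{equation}\label{eq:inS}
v_n^*\,\cA\,v_0\subset\cS .
\end{equation}

\begin{lemma}\label{lem:probe}
Let $v$ be one of the $v_k$, and suppose that $r$ of its cups have no leg at position $i$ or $i+1$. Then there is $R\in\cA$ with
\[
R^*e_i=e_i\qquad\text{and}\qquad\|(R-e_i)v\|^2\le\rho^{\,r}.
\]
\end{lemma}

\begin{proof}
Number these cups $1,\dots,r$ and treat the strands $i,i+1$ as a single cable. Let $U_j$ be the pure braid that carries the cable in front of the intervening strands to cup $j$, applies the double braiding with the nearer leg of that cup, and carries the cable back in front. Put
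\[
R_j=(1+U_j)/2,\qquad R=R_r\cdots R_1 .
\]
Let $p_a$ be the projection onto the $a$-isotypic part of the cable, so that $p_\tu=e_i$. By naturality of the braiding, $U_j$ commutes with every $p_a$, and $U_je_i=e_i$. Hence $Re_i=R^*e_i=e_i$.

Fix $a\not\cong\tu$ and $j$, and let $u=R_{j-1}\cdots R_1p_av$. For $l\ne j$, the cable in $U_l$ passes in front of both legs of cup $j$ or of neither. So $U_l$ commutes with inserting cup $j$, and $u$ is obtained by inserting that cup into a morphism with two fewer outputs. In the diagram for $\langle u,U_ju\rangle$, cup $j$ and its reflection therefore form an unknotted meridian of the cable. Removing it shows that $\langle u,U_ju\rangle$ is $\|u\|^2$ times $s(a,Y)$ or its conjugate. Since $R_j^*R_j=(2+U_j+U_j^*)/4$, we get
\[
\|R_ju\|^2=\frac{1+\operatorname{Re}s(a,Y)}{2}\,\|u\|^2\le\rho\|u\|^2 .
\]
Thus $\|Rp_av\|^2\le\rho^r\|p_av\|^2$. Finally, $(R-e_i)v=\sum_{a\not\cong\tu}Rp_av$, and this sum is orthogonal.
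\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:span}]
Let $Q$ be the orthogonal projection of $\cH$ onto $\cA v_n$. Since $\cA$ is a $*$-algebra, $Q$ commutes with $\cA$. Put $q_k=\langle v_k,Qv_k\rangle$, so that $q_n=1$, and put $\delta=\rho^{(n-1)/2}$.

Only one cup of $v_k$ meets the positions $2k+2,2k+3$. By Lemma~\ref{lem:probe} and \eqref{eq:zigzag}, there is $R\in\cA$ with
\[
R^*v_{k+1}=v_{k+1},\qquad \|v_{k+1}-dRv_k\|\le d\delta .
\]
Then $\langle v_{k+1},QRv_k\rangle=\langle R^*v_{k+1},Qv_k\rangle=\langle v_{k+1},Qv_k\rangle$, and so
\[
|q_{k+1}-d\langle v_{k+1},Qv_k\rangle|\le d\delta .
\]
The same argument, applied to $v_{k+1}$ and the positions $2k+3,2k+4$, gives
\[
|q_k-d\langle v_k,Qv_{k+1}\rangle|\le d\delta .
\]
The two inner products have the same real part. Therefore $|q_{k+1}-q_k|\le2d\delta$, and
\[
\|v_0-Qv_0\|^2=1-q_0\le2dn\rho^{(n-1)/2}.
\]

Write $Qv_0=yv_n$ with $y\in\cA$. Apply Lemma~\ref{lem:probe} once more, to $v_0$ and $i=1$, to get $R'\in\cA$ with $\|(R'-e_1)v_0\|^2\le\rho^n$. By \eqref{eq:inS},
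\[
(Qv_0)^*R'v_0=v_n^*\,y^*R'\,v_0\in\cS .
\]
The operator norm of any $f\in\cH$ is at most $d\|f\|$, independently of $n$. So as $n\to\infty$ these elements converge to $v_0^*e_1v_0=e_Y$. The space $\cS$ is finite-dimensional, hence closed, and $e_Y\in\cS$.
\end{proof}

\subsection{Cutting many bands efficiently}
For the rest of this section $X\in\cC$ is reduced, $W=X\otimes X^*$ and $e=e_X$. Expanding $e$ separately in each of $m$ bands would give exponentially many terms. We avoid this by using the same string link in all the bands.

\begin{corollary}\label{cor:power}
For every $m\geq1$, the tensor $e^{\otimes m}\in\End(W)^{\otimes m}$ is a linear combination of tensors $\cF(T)^{\otimes m}$, where $T$ ranges over string links.
\end{corollary}

\begin{proof}
Take $Y=X^{\boxtimes m}$ in $\cC^{\boxtimes m}$. Then $\End(Y\otimes Y^*)=\End(W)^{\otimes m}$, we have $e_Y=e^{\otimes m}$, and a string link $T$ colored by $Y$ has the value $\cF(T)^{\otimes m}$. A simple summand of $Y\otimes Y^*$ has the form $a=a_1\boxtimes\dots\boxtimes a_m$ with each $a_i$ a summand of $W$. Since $X$ is reduced, $|s(a,Y)|=\prod_i|s(a_i,X)|<1$ unless $a\cong\tu$. So Proposition~\ref{prop:span} applies.
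\end{proof}

\begin{lemma}\label{lem:finite}
There is a finite set of string links such that, for every $m$, Corollary~\ref{cor:power} holds with $T$ ranging only over products of members of this set.
\end{lemma}

\begin{proof}
Write $W=\tu\oplus W'$, so that $\End(W)=\CC\oplus\End(W')$ and $e=(1,0)$. Write $\cF(T)=(\kappa_T,T')$ accordingly. The set
\[
M=\{T'/\kappa_T: T\text{ is a string link with }\kappa_T\ne0\}
\]
is a monoid of matrices over $\kk$. We will use that the linear functions of $\varphi^{\otimes m}$ are exactly the homogeneous polynomials of degree $m$ in $\varphi$.

We claim that $0$ lies in the Zariski closure of $M$. If not, some polynomial $P$ vanishes on $M$ and has $P(0)=1$. Choose $m>\deg P$. The homogeneous polynomial $(\kappa,y)\mapsto\kappa^mP(y/\kappa)$ vanishes on every $\cF(T)$, including those with $\kappa_T=0$, but it does not vanish on $e$. This contradicts Corollary~\ref{cor:power}.

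By Lemma~\ref{lem:monoid}, $0$ lies in the Zariski closure of a finitely generated submonoid $N\subset M$. Choose string links representing its generators. A homogeneous polynomial that vanishes on the values of all their products vanishes at $(1,y)$ for every $y\in N$, and hence at $(1,0)=e$. By linear duality, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Let $L$ be a framed link with $m+1$ components. Choose a tree whose vertices are the components. For each edge, isotope an arc of one component next to an arc of the other so that they form the cap and cup of a copy of $d_Xe$, and draw a box around them. This takes polynomial time.

Replacing the contents of all $m$ boxes by a string link $T$ produces a framed knot $L(T)$, because the strands are then connected as in a band sum along a tree. The value of the diagram is multilinear in the contents of the boxes. Hence
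\begin{equation}\label{eq:simulate}
e^{\otimes m}=\sum_Tc_T\,\cF(T)^{\otimes m}
\quad\Longrightarrow\quad
\cF(L;X)=d_X^{\,m}\sum_Tc_T\,\cF(L(T);X).
\end{equation}

It remains to find an expansion of polynomial size in polynomial time. Let $T_1,\dots,T_t$ be the string links of Lemma~\ref{lem:finite}, which do not depend on $L$. Let $r=\dim\End(W)$. Represent $\varphi^{\otimes m}$ by the list of all monomials of degree $m$ in the coordinates of $\varphi$. This list has length $n_m\le(m+1)^r$.

We search for a basis as in the equivalence test for weighted automata \cite{Tzeng}. Start with the empty word in the $T_i$. For each retained word $T$ and each $i$, retain $TT_i$ if its vector is linearly independent of those already retained. The search ends with at most $n_m$ words, each of length less than $n_m$. Their span is invariant under multiplication by each $\cF(T_i)^{\otimes m}$, so it contains the vectors of all words. By Lemma~\ref{lem:finite} it contains $e^{\otimes m}$.

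All the entries have polynomial bit length. So the search and the computation of the $c_T$ are polynomial time linear algebra over the fixed field $\kk$. Formula \eqref{eq:simulate} then involves polynomially many knots of polynomial size.
\end{proof}

\section{Computing the knot invariant of a Gaussian object is easy}\label{sec:easy}

Formulas of the following kind go back to the metaplectic invariants of Goldschmidt and Jones \cite{GJ}. See \cite[Theorem 7.10]{GR} for a recent algorithm for related families of Yang--Baxter operators.

\begin{theorem}\label{thm:easy}
If $X$ is Gaussian, there are a finite abelian group $H$ of order $d_X^2$ and a bicharacter $\chi$ on $H$ such that $J(K;X)=\cG_{H,\chi}(V)$ for every knot $K$ and every Seifert matrix $V$ of $K$.
\end{theorem}

\begin{proof}
Write $d=d_X$. The object $A=X\otimes X^*$ is a separable algebra in $\cB_X$. Its multiplication $\mu$ caps off the two inner strands, and its unit is a cup. The remaining cap is a morphism $\varepsilon\colon A\to\tu$ which takes the value $d$ on the unit. The pairing $\varepsilon\circ\mu$ consists of two nested caps. It is nondegenerate, and its copairing consists of two nested cups.

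Draw a Seifert surface of genus $g$ as a disc with $2g$ bands, with every band lying flat in the plane of the diagram and with twists replaced by curls. The blackboard framing of the boundary $K$ is then zero. The diagram of $K$ is built from pairings and copairings where bands turn, braidings $\beta_{A,A}^{\pm1}$ where bands cross, and an iterated product followed by $\varepsilon$ for the disc. All of these are morphisms in $\cB_X$. We may therefore compute $\cF(K;X)$ after applying $\Phi\colon\cB_X\to\cE_X$.

Since $X$ is reduced, $A$ has no transparent summand in $\cB_X$ other than one copy of $\tu$. By (D1), the separable algebra $B=\Phi A$ has $\dim\Hom(\tu,B)=1$. So $B$ is a simple right $B$-module. For invertible $h$, the module $h\otimes B$ is also simple, and
\[
\Hom(h,B)=\Hom_B(h\otimes B,B).
\]
Thus $h$ occurs in $B$ at most once, and when it occurs, multiplication $h\otimes B\to B$ is an isomorphism. As $\cE_X$ is pointed, we conclude that $B=\bigoplus_{h\in H}B_h$ for a group $H$ of invertible objects, with $|H|=d^2$, and that multiplication gives isomorphisms $B_h\otimes B_{h'}\to B_{hh'}$ (compare \cite{Ostrik}).

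These isomorphisms make $h\mapsto B_h$ a fully faithful tensor functor from $H$-graded vector spaces with trivial associator to $\cE_X$. It sends the group algebra $\CC[H]$ to $B$. The braiding pulls back to a braiding on $H$-graded vector spaces, that is, to a bicharacter $\chi$. On $\CC[H]$ the morphism $\varepsilon$ is $d$ times the coefficient of the identity. So the pairing is $(h,h')\mapsto d\,\delta_{hh',1}$ and the copairing is $d^{-1}\sum_hh\otimes h^{-1}$.

Now evaluate the diagram. Band $i$ carries a label $x_i\in H$, read along its oriented core. It has one more copairing than pairing, so it contributes $d^{-1}$. The disc contributes $d$. A crossing of band $i$ over band $j$ contributes $\chi(x_i,x_j)^{\pm1}$ according to its sign. The signed number of such crossings is the entry $V_{ij}$ of the Seifert matrix, where we replace $\chi$ by its inverse or transpose if conventions require it. Hence
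\[
\cF(K;X)=d^{\,1-2g}\sum_{x\in H^{2g}}\prod_{i,j}\chi(x_i,x_j)^{V_{ij}}=d\,\cG_{H,\chi}(V).
\]
Every Seifert surface can be drawn in this way, and an integral change of basis only permutes $H^{2g}$.
\end{proof}

\begin{proposition}\label{prop:gauss}
For fixed $H$ and $\chi$, the Gauss sum of a Seifert matrix of $K$ can be computed in polynomial time from a diagram of $K$.
\end{proposition}

\begin{proof}
Seifert's algorithm gives $V$ in polynomial time. Write $H$ as a quotient of $(\ZZ/N\ZZ)^t$ and pull the sum back. Up to a known factor it becomes $\sum_{y\in(\ZZ/N\ZZ)^{2gt}}e^{2\pi iq(y)/N}$ for an explicit integral quadratic polynomial $q$. Sums of this form are computable in polynomial time \cite{CCLL}.
\end{proof}

\section{Knot invariants of non-Gaussian objects}\label{sec:hard}

Throughout this section $X$ is reduced and not Gaussian. Write
\[
A=X\otimes X^*,\qquad\cB=\cB_X,\qquad\cE=\cE_X,\qquad D=\dim\cE,\qquad\Omega=\Omega_\cE .
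\]
The category $\cE$ is almost modular and not pointed. Coloring a component by $A^{\otimes k}$ is the same as replacing it by $k$ parallel bands colored by $X$.

\subsection{Recovering the Kirby color}

\begin{lemma}\label{lem:kirby}
The color $\Omega_\cB$ is a linear combination of the colors $A^{\otimes k}$ with $k\geq1$. The problem of computing $\cF(L;\Omega)$, with every component of $L$ colored by $\Omega$, reduces to $\Link(X)$.
\end{lemma}

\begin{proof}
Multiplication by $A$ on the Grothendieck ring of $\cB$ is a symmetric nonnegative matrix. It is irreducible because $A$ generates $\cB$, and it has positive diagonal because $A$ contains $\tu$. By the Perron--Frobenius theorem, the eigenvalue $d_X^2$, whose eigenvector is $\Omega_\cB$, is simple and has strictly the largest modulus. Decomposing $\tu$ into eigenvectors gives, for $k\geq1$,
\[
A^{\otimes k}=d_X^{2k}\,\frac{\Omega_\cB}{\dim\cB}+\sum_{0<|\nu|<d_X^2}\nu^k\,u_\nu .
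\]
This proves the first claim.

If $L$ has $c$ components, multilinearity gives $\cF(L;A^{\otimes k})=\sum_\lambda\lambda^kC_\lambda$. Here $\lambda$ runs over the distinct products of $c$ nonzero eigenvalues, of which there are polynomially many. The value $\lambda=d_X^{2c}$ arises in only one way, and its coefficient is $(\dim\cB)^{-c}\cF(L;\Omega_\cB)$. We recover this coefficient from polynomially many values of $k$ by solving a Vandermonde system. By (D3), $\cF(L;\Omega_\cB)=|G|^c\cF(L;\Omega)$.
\end{proof}

\begin{lemma}\label{lem:borromean}
Color one component of the zero-framed Borromean rings by $u\in\Irr\cE$ and the other two by $\Omega$. The value is $D^2/d_u$.
\end{lemma}

\begin{proof}
The first component is a band sum of two oppositely oriented meridians of the second, along a band encircled by the third. By Lemma~\ref{lem:cut}(b), the third component cuts this band and contributes $D/d_u$. What remains is the trace on $u\otimes u^*$ of an encircling $\Omega$-colored circle, which is $\tr(De_u)=D$.
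\end{proof}

\subsection{Computing the invariant is hard}
For a symmetric matrix $M$ and a graph $\Gamma$, let
\[
Z_M(\Gamma)=\sum_{x}\ \prod_{vw\in E(\Gamma)}M_{x_v,x_w},
\]
where $x$ runs over the labelings of the vertices by indices of $M$. We use the theorem of Bulatov and Grohe \cite{BG}, see also \cite{GT}: \emph{if $M$ has nonnegative real algebraic entries and rank at least $2$, and the graph of its nonzero entries is connected and not bipartite, then $Z_M$ is $\shP$-hard.} The next construction adapts Galindo's reduction for modular categories \cite{Galindo} to the almost modular case.

\begin{theorem}\label{thm:hard}
$\Knot(X)$ is $\shP$-hard.
\end{theorem}

\begin{proof}
Let $M_{a,b}=|s(a,b)|^2$ for $a,b\in\Irr\cE$. Every entry in the row and column of $\tu$ is $1$, so the graph of nonzero entries is connected and has a loop. If $M$ had rank $1$, all its entries would be $1$. By \eqref{eq:s}, every $a\otimes a^*$ would then be transparent, and $\cE$ would be pointed by Lemma~\ref{lem:cut}(a). So $Z_M$ is $\shP$-hard.

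Given a graph $\Gamma$, we build a framed link $L_\Gamma$ in polynomial time. Start with a zero-framed unlink having one component $C_v$ for each vertex. For each edge $vw$, take two small, oppositely oriented, zero-framed meridians of $C_w$. Band sum each of them to $C_v$ along an arbitrary band, and put a small zero-framed circle around each of these two bands. Finally, form the connected sum of each $C_v$ with one component of a separate copy of the zero-framed Borromean rings.

Color every component by $\Omega$, and expand the colors of the $C_v$ into simple objects $x_v$. By Lemma~\ref{lem:cut}(b), the circle around a band leaving $C_v$ cuts that band and contributes $D/d_{x_v}$. The two halves of the band retract. They leave a meridian of $C_w$ colored by $x_v$, which contributes $d_{x_v}$ times $s(x_w,x_v)$ or its conjugate. So each edge contributes $D^2M_{x_v,x_w}$.

Each vertex contributes $d_{x_v}$ from the expansion of $\Omega$, and $D^2/d_{x_v}$ from Lemma~\ref{lem:borromean}. Therefore
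\[
\cF(L_\Gamma;\Omega)=D^{2|V(\Gamma)|+2|E(\Gamma)|}\,Z_M(\Gamma).
\]
By Lemma~\ref{lem:kirby}, $Z_M$ reduces to $\Link(X)$. By Theorem~\ref{thm:links}, $\Link(X)$ reduces to $\Knot(X)$.
\end{proof}

\subsection{The invariant sees more than the Seifert form}

\begin{theorem}\label{thm:seifert}
$J(\,\cdot\,;X)$ is not determined by the Seifert matrix.
\end{theorem}

\begin{proof}
Suppose that it is. The Borromean rings are the closure of the pure braid $(\sigma_1\sigma_2^{-1})^3$, and the three-component unlink is the closure of the trivial braid. Give both links the zero framing. Fix $k_1,k_2,k_3\geq1$ and replace the $i$th component of each by $k_i$ parallel bands. The resulting links $L$ and $L_0$ agree outside a ball. Inside it, $L_0$ consists of straight bands, and $L$ consists of a pure braid of bands with all pairwise linking numbers zero.

Choose the boxes in the proof of Theorem~\ref{thm:links} outside this ball, in the same way for both links. We claim that for every string link $T$, the knots $L(T)$ and $L_0(T)$ have a common Seifert matrix. This is the argument of Naik and Stanford for the doubled-delta move \cite[proof of Theorem A]{NS}. Cut the bands, span the resulting link by a Seifert surface outside the ball, and reattach the bands, either straight or braided. This gives Seifert surfaces for both knots. The linking numbers between curves on the surface and their push-offs are the same in the two cases, because the bands have zero pairwise linking numbers and unchanged framings.

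The framings of the two knots also agree, so $\cF(L(T);X)=\cF(L_0(T);X)$ for all $T$. By Corollary~\ref{cor:power} and \eqref{eq:simulate}, $\cF(L;X)=\cF(L_0;X)$. This holds for all $k_1,k_2,k_3$. By Lemma~\ref{lem:kirby} and (D3), the Borromean rings and the unlink have the same value when every component is colored by $\Omega$. By Lemma~\ref{lem:borromean}, this says that
\[
D^2\,|\Irr\cE|=D^3 .
\]
Hence $\sum_ud_u^2=|\Irr\cE|$, so every $d_u$ is $1$ and $\cE$ is pointed. This is a contradiction.
\end{proof}

\section{The dichotomy and its consequences}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two cases are mutually exclusive, since a Gauss sum is determined by the Seifert matrix. Let $Y$ be any core of $X$. The invariants $J(\,\cdot\,;X)$ and $J(\,\cdot\,;Y)$ differ by a power of $(-1)^{\Arf K}$, which is a Gauss sum and is computable in polynomial time. If $Y$ is Gaussian, case (a) follows from Theorem~\ref{thm:easy} and Proposition~\ref{prop:gauss}. If $Y$ is not Gaussian, case (b) follows from Theorems~\ref{thm:hard} and~\ref{thm:seifert}.
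\end{proof}

A Galois automorphism takes Gauss sums to Gauss sums and does not affect complexity. So the dichotomy also holds for all Galois conjugates of unitary categories. It extends to linear combinations as well.

\begin{corollary}\label{cor:linear}
Let $f=\sum_{i=1}^rc_iJ(\,\cdot\,;X_i)$, where the $c_i$ are algebraic numbers and the $X_i$ are simple objects of unitary ribbon fusion categories. If $f$ is determined by the Seifert matrix, then it is a linear combination of Gauss sums and is computable in polynomial time. Otherwise it is $\shP$-hard.
\end{corollary}

\begin{proof}
We may assume that the functions $J(\,\cdot\,;X_i)$ are distinct and that all $c_i\neq0$. These functions are homomorphisms from the monoid of knots under connected sum to $(\CC,\times)$, so they are linearly independent by Dedekind's lemma. Choose knots $K_1,\dots,K_r$ for which the matrix $(J(K_l;X_i))$ is invertible. Since
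\[
f(K\#K_l)=\sum_ic_iJ(K_l;X_i)\,J(K;X_i),
\]
each $J(K;X_i)$ is a fixed linear combination of the $f(K\#K_l)$. Thus $f$ is hard if any $J(\,\cdot\,;X_i)$ is. Likewise, $f$ is determined by the Seifert matrix if and only if every $J(\,\cdot\,;X_i)$ is. Now apply Theorem~\ref{thm:main}.
\end{proof}

This covers knots colored by non-simple objects. It also covers the Reshetikhin-Turaev invariant of $p$-surgery on $K$, for a fixed unitary modular category and a fixed integer $p$, since that invariant is a constant multiple of $\sum_Xd_X^2\theta_X^{\,p}J(K;X)$.

\begin{corollary}\label{cor:criteria}
Let $X$ be a simple object of a unitary ribbon fusion category. Then $\Knot(X)$ is $\shP$-hard in each of the following cases.
\begin{enumerate}
\item[(a)] $d_X^2$ is not an integer.
\item[(b)] $X\not\cong\tu$, and $\langle X\rangle$ is modular and has no nontrivial invertible objects.
\end{enumerate}
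\end{corollary}

\begin{proof}
(a) If a core $Y$ is Gaussian, then $d_Y^2=|H|$ by Theorem~\ref{thm:easy}. Then $d_X^2$ is rational. It is an algebraic integer, so it is an integer.

(b) If a simple object $a$ of $\langle X\rangle$ centralizes $X\otimes X^*$, then $a\otimes a^*$ is transparent by \eqref{eq:s}. So $a$ is invertible, and $a\cong\tu$. It follows that $X$ is reduced and that $\cE_X=\cB_X$. This category is nontrivial and has no nontrivial invertible objects, so it is not pointed.
\end{proof}

\begin{example}
Consider the $N$-colored Jones polynomial of knots at a primitive $r$th root of unity, with $1<N<r-1$. Up to Galois conjugation it comes from an object of the $SU(2)$ theory at level $r-2$ with
\[
d^2=\frac{\sin^2(N\pi/r)}{\sin^2(\pi/r)} .
\]
If $r\geq5$ and $r\neq6$, then $d^2>2$, and there is an integer $j$ coprime to $r$ with $r/4<j\le r/2$. The corresponding Galois conjugate of $d^2$ is at most $1/\sin^2(j\pi/r)<2$. So $d^2$ is irrational, and the evaluation is $\shP$-hard on knots.

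For $r=6$ and $N=3$, the object has dimension $2$ and is fixed by a transparent boson in the category it generates. It splits into two invertible objects under de-equivariantization. Its knot invariant is therefore identically $1$, although its link invariant is hard \cite{HNW}. So Theorem~\ref{thm:links} fails without the hypothesis that $X$ is reduced.
\end{example}

\begin{remark}
On knots, zesting preserves the normalized invariant itself. Let $K$ be the closure of a braid with $m$ strands and writhe $w$, colored by an object of degree $a$. In the notation of \cite[Sections 2.2 and 4.3.2]{DMS}, zesting multiplies the framed invariant by $\epsilon(a)^mt(a)^w$, the twist by $\epsilon(a)t(a)$, and the dimension by $\epsilon(a)=\pm1$. Since $w\equiv m-1\pmod 2$, the value $J(K;X)$ does not change. Theorem~\ref{thm:main} therefore also applies to every zesting of a unitary category with respect to its universal grading.
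\end{remark}

\appendix

\section{Matrix monoids over number fields}\label{sec:monoid}

A bar denotes Zariski closure over $\overline\QQ$. We use three standard facts. The closure of a monoid of matrices is a monoid. A nonempty closed subsemigroup of a linear algebraic group is a subgroup. For a number field $\kk$ and fixed $n$, the finite subgroups of $\operatorname{GL}_n(\kk)$ have bounded order \cite{Serre}.

\begin{lemma}\label{lem:monoid}
Let $M$ be a multiplicative monoid of square matrices over a number field $\kk$. If $0\in\overline M$, then $0\in\overline N$ for some finitely generated submonoid $N\subset M$.
\end{lemma}

\begin{proof}
Among all elements of all the closures $\overline N$ of finitely generated submonoids, choose $x\in\overline{N_0}$ of least rank. Suppose that $x\neq0$. By minimality, $x^2$ has the same rank as $x$. So $x$ is invertible on its image $E$, and $\ker x$ is a complement to $E$. The closure in $\operatorname{GL}(E)$ of the positive powers of $x|_E$ is a group. Hence $\overline{N_0}$ contains the projection $p$ onto $E$ along $\ker x$. Enlarge $\kk$ so that $p$ is defined over it.

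For finitely generated $N\supset N_0$, put
\[
G_N=p\overline Np=\{y\in\overline N:pyp=y\}.
\]
This is a closed submonoid of $\End(E)$, and the $\kk$-points $pNp$ are dense in it. By minimality of the rank, each of its elements is invertible on $E$. So $G_N$ is an algebraic subgroup of $\operatorname{GL}(E)$, defined over $\kk$, which is closed in $\End(E)$.

Choose $N_1\supset N_0$ with $\dim G_{N_1}$ maximal. For finitely generated $N\supset N_1$, the groups $G_N$ all have the same identity component $G^0$. Every component of $G_N$ contains a $\kk$-point. Thus $G_N/G^0$ is a finite group of $\kk$-points of one fixed linear algebraic $\kk$-group, namely the normalizer of $G^0$ modulo $G^0$. These finite groups have bounded order. Choose $N\supset N_1$ for which the order is largest.

Adjoining any $y\in M$ to $N$ does not enlarge $G_N$, so $pMp\subset G_N$. Since $G_N$ is closed in $\End(E)$, we get $p\overline Mp\subset G_N$. But then $0\in G_N\subset\operatorname{GL}(E)$, which is impossible. Hence $x=0$.
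\end{proof}

\end{document}
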